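# Scales and the Determinacy Hierarchy in Higher Reverse Mathematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweber showed that in third-order arithmetic clopen determinacy for games on the reals does not imply open determinacy, and Sato showed that the two differ in consistency strength. We extend this separation to every pointclass with scales and a mild closure property. In particular, for every countable $\alpha\geq1$, $\Sigma^0_\alpha$ determinacy for real games proves the consistency of $\Delta^0_\alpha$ determinacy together with $\Sigma^2_1$ choice. It follows that the Borel determinacy hierarchy is strict at every step. The main tool is a form of the third periodicity theorem which needs only one instance of determinacy.

## 1. Introduction

When is determinacy for a pointclass $\Gamma$ stronger than determinacy for the sets lying in both $\Gamma$ and its dual? For games on the integers the answer is irregular. Steel proved that open and clopen determinacy are both equivalent to $\mathsf{ATR}_0$ [Sim09, V.8], and Martin proved that $\Delta^1_2$ determinacy implies $\Sigma^1_2$ determinacy (see [KS85]). The level-by-level separations of [MS12] and [AK24], on the other hand, rest on a fine analysis of $L$.

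Schweber [Sch15] discovered that Steel's equivalence fails one type up: over $\mathsf{RCA}_0^3$, clopen determinacy for games on the reals does not imply open determinacy. His proof uses tagged tree forcing. Hachtman found a separating level of $L$ [Hac17], and carried the result to class games and higher orders [Hac19]. Sato [Sat20] proved that the two principles differ in consistency strength, and also treated differences of open sets. These separations all concern the bottom of the Borel hierarchy. We show that they are the first case of a general theorem.

**Main Theorem.** *Let $\Gamma$ be a pointclass which has scales and is closed under switching (Definition 2.3). Then $\Gamma$ determinacy for real games proves the consistency of*
$$\Delta_\Gamma^{\mathbb R}\text{-Det}+\mathsf{WO}(\mathbb R)+\Sigma^2_1\text{-AC}+\neg\,\Gamma^{\mathbb R}\text{-Det}+\neg\,\Sigma^2_1\text{-Sep}.$$
*Together with a well-ordering of the reals, it proves that this theory has a model containing all reals and any prescribed set of reals.*

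The hypothesis holds for every $\mathbf\Sigma^0_\alpha$, for the difference classes $D_{\omega^\beta}(\mathbf\Sigma^0_\alpha)$ with $\alpha\ge2$, and for $\mathbf\Pi^1_1$ and $\mathbf\Sigma^1_2$. For Borel games we obtain the following picture, which continues through the countable ordinals. Each principle proves the consistency of those to its left.
$$\Delta^{\mathbb R}_1\text{-Det}\ \Longleftarrow\ \Sigma^{\mathbb R}_1\text{-Det}\ \Longleftarrow\ \Delta^{\mathbb R}_2\text{-Det}\ \Longleftarrow\ \Sigma^{\mathbb R}_2\text{-Det}\ \Longleftarrow\ \Delta^{\mathbb R}_3\text{-Det}\ \Longleftarrow\ \cdots$$

Two further consequences address questions in the last section of [Sch15]. First, no level of Borel determinacy implies $\Sigma^2_1$ separation. Second, at each finite level the undetermined game can be taken lightface $\Sigma^0_n$ in the usual topology on $\mathbb R^\omega$. The first arrow above is due to Schweber and Sato. The second is close to Sato's work, and we claim no priority for it.

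Section 2 introduces the principles. Section 3 constructs canonical winning strategies, using the comparison games and diagrams of Moschovakis's periodicity theorems [Mos09, 6D–6E]. The new point is that one auxiliary game suffices, so no comprehension or induction is needed for statements of the form "player I wins." Section 4 builds the model. It is the self-dual part of a Spector class in the sense of [Mos74]; Aguilera [Agu20] used such classes to locate strategies for $F_\sigma$ games on the reals. Section 5 removes the well-ordering from the hypotheses and derives the consistency results.

### 1.1. Background and Conventions

We write $\mathbb R$ for $\omega^\omega$. Finite and countable sequences of reals are coded by reals, and pairs are coded pointwise: $\langle c,z\rangle(n)=\langle c(n),z(n)\rangle$. A *set* is a set of reals, identified with its characteristic functional.

Games have length $\omega$ and real moves, and player I moves first. A player *wins* a game if he has a winning strategy. We insert dummy moves without comment, and read a real as a number by taking its first entry.

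From outside we use Martin's theorem that, in $\mathsf{ZFC}$, Borel games on any discrete set of moves are determined [Kec95, 20.5]. Other quoted results are stated where they are needed.

## 2. Determinacy beyond open games

### 2.1. The base theory

The theory $\mathsf{RCA}^3_0$ of [Sch15] has sorts for numbers, reals, and functionals $\mathbb R\to\omega$. Its main axioms are extensionality, $\Sigma^0_1$ induction, and $\Delta^0_1$ comprehension at types 1 and 2.

A formula is *projective* if it has no type-2 quantifiers or type-2 equations. It may have parameters of any type. An object is *projective in $Y$* if it has a projective definition from $Y$ and reals. Let $\mathsf B$ be $\mathsf{RCA}^3_0$ plus comprehension for projective formulas. It proves projective induction, and allows sequences of reals to be defined by projective recursion. We also use the following principles.

- $\mathsf{WO}(\mathbb R)$: the reals have a well-ordering.
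- $\mathsf{SF}(\mathbb R)$: every real-indexed family of nonempty sets has a choice function.
- $\Sigma^2_1$-AC: $\forall a\exists F\,\varphi(a,F)\to\exists F\forall a\,\varphi(a,F_a)$ for projective $\varphi$, where $F_a(x)=F(\langle a,x\rangle)$.
- $\Sigma^2_1$-Sep: any two disjoint $\Sigma^2_1$-definable classes of reals are separated by a set.

By [Sch15, §2.2], clopen determinacy for reals implies, over $\mathsf{RCA}^3_0$, both $\mathsf{SF}(\mathbb R)$ and the iteration of $\Sigma^1_1$ definitions along well-orderings. Hence it implies $\mathsf B$, and gives for each set $Y$ a satisfaction predicate for projective formulas in $Y$. All our determinacy principles include clopen determinacy, so nothing is lost by working over $\mathsf B$.

A *coded model* consists of all numbers, all reals, and a real-indexed family of functionals. Its type-2 quantifiers amount to real quantifiers, so under clopen determinacy it has a satisfaction predicate. A theory with a coded model is then consistent, by induction on proofs.

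### 2.2. Higher-type determinacy principles

**Definition 2.1.** A *pointclass* $\Gamma$ is given by a set $U$, defined in second-order arithmetic, possibly from a named real. Its members are the sets $U_c=\{z:\langle c,z\rangle\in U\}$. We require that $\Gamma$ contain $U$ and all open sets, and be closed under continuous preimages.

A *labelling* is a map $\ell:\mathbb R^{<\omega}\to\omega$. For $x\in\mathbb R^\omega$ put $\hat\ell(x)=\langle\ell(x{\restriction}n):n\in\omega\rangle$. A payoff is in $\Gamma^{\mathbb R}$ if it equals $\hat\ell^{-1}[C]$ for some labelling $\ell$ and some $C\in\Gamma$. It is in $\Delta^{\mathbb R}_\Gamma$ if both it and its complement are in $\Gamma^{\mathbb R}$. The corresponding determinacy principles are $\Gamma^{\mathbb R}$-Det and $\Delta_\Gamma^{\mathbb R}$-Det.

For $\Gamma=\mathbf\Sigma^0_\alpha$ we write $\Sigma^{\mathbb R}_\alpha$ and $\Delta^{\mathbb R}_\alpha$. These are the usual Borel classes of $\mathbb R^\omega$ with $\mathbb R$ discrete. Indeed, a Borel code mentions only countably many open sets $O_i$, and the label of $\sigma$ can record which $O_i$ with $i<|\sigma|$ have already been entered. For $\alpha=1$ we recover Schweber's two principles.

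A *family* is a real-indexed system $\ell=(\ell_a)$ of labellings. We put
$$\Game\ell=\{a:\text{I wins the game with payoff }\hat\ell_a^{-1}[U]\}.$$
For now this is only a $\Sigma^2_1$-definable class.

**Lemma 2.2.** *Suppose $f(a,x)$ is a real whose $j$th entry depends only on $a$ and $x{\restriction}h(j)$, for a fixed $h\in\mathbb R$. Then there is a family $\ell$, projective in $f$, with $f(a,x)\in U\iff\hat\ell_a(x)\in U$.*

*Proof.* We may take $h$ strictly increasing. Let $\ell'_a(\sigma)$ be the $j$th entry of $f$ as determined by $\sigma$ when $|\sigma|=h(j)$, and $0$ at other lengths. Choose $c$ with $U_c=\{z:z\circ h\in U\}$, and put $\ell_a(\sigma)=\langle c(|\sigma|),\ell'_a(\sigma)\rangle$. $\Box$

Since $z\in U_c$ means $\langle c,z\rangle\in U$, the lemma also covers conditions $f(a,x)\in U_c$ in which $c$ depends on $a$ and a bounded number of initial moves. We use it tacitly to put $\Gamma^{\mathbb R}$ payoffs in the form $\hat\ell^{-1}[U]$.

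**Definition 2.3.** $\Gamma$ *has scales* if there are prewellorderings of $U$, with rank functions $\varphi_n$ for $n\in\omega$, satisfying the following. Put $\varphi_n(z)=\infty$ for $z\notin U$.

1. The relations "$z\in U$ and $\varphi_n(z)\le\varphi_n(w)$" and "$z\in U$ and $\varphi_n(z)<\varphi_n(w)$" are in $\Gamma$.
2. If $z_k\in U$, $z_k\to z$, and $\varphi_k(z_{k+1})\le\varphi_k(z_k)$ for all $k$, then $z\in U$.

For $S\subseteq\omega^{<\omega}$, define $U^S$ as follows, where $+1$ acts on each entry:
$$z+1\in U^S\iff z\in U,\qquad (s+1)^\frown0^\frown z\in U^S\iff s\in S\text{ or }z\in U.$$
$\Gamma$ is *closed under switching* if $U^S\in\Gamma$ for some $S$ such that every real extending a member of $S$ lies in $U$. We call $\Gamma$ *suitable* if it has both properties.

A scale is specified by one real, which lists codes for the relations in (1). Thus suitability is a statement of second-order arithmetic.

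Given $\mathbf\Sigma^0_\alpha$ sets $A_\xi$ for $\xi<\eta$, let $o(z)$ be the least $\xi$ with $z\in A_\xi$, or $\eta$ if there is none. The class $D_\eta(\mathbf\Sigma^0_\alpha)$ consists of the sets $\{z:o(z)\text{ and }\eta\text{ have different parity}\}$. So $D_1(\mathbf\Sigma^0_\alpha)=\mathbf\Sigma^0_\alpha$. A universal $\mathbf\Sigma^0_\alpha$ set gives a universal set for each of these classes.

**Lemma 2.4** ($\mathsf B+\mathsf{SF}(\mathbb R)$)**.** *Let $\alpha\geq1$ and $\eta=\omega^\beta$ be countable. Then $D_\eta(\mathbf\Sigma^0_\alpha)$ has scales. It is suitable if $\alpha\ge2$ or $\eta=1$.*

*Proof.* An *approximation* to a set $D$ consists of $\mathbf\Delta^0_\alpha$-measurable guesses $g_s:\mathbb R\to2$ and counters $o_s:\mathbb R\to\eta+1$, for $s\in\omega$, such that at every $z$:

- the counter never increases, and the guess changes only when the counter does;
- the guess is $0$ while the counter is $\eta$;
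- the limit guess is $1$ exactly when $z\in D$.

A set lies in $D_\eta(\mathbf\Sigma^0_\alpha)$ if and only if it has an approximation. Given the $A_\xi$, write each as a countable union of $\mathbf\Delta^0_\alpha$ sets, and compute $o_s$ and $g_s$ from the first $s$ pieces. Conversely, let $o'_s$ be whichever of $o_s,o_s+1$ differs in parity from $\eta$ just when $g_s=1$. It is nonincreasing in $s$, and we take $A_\xi=\{z:\exists s\ o'_s(z)\le\xi\}$.

Fix an approximation to $U$. Unfolding Borel codes gives a countable collection $\mathcal F$ of $\mathbf\Delta^0_\alpha$ sets which contains each $\{z:g_s(z)=1\}$, and in which every non-clopen $F$ is written as $\bigcup_i(\mathbb R\setminus F_i)$ with the $F_i\in\mathcal F$ of lower rank. For such $F$, let $f_F(z)$ be $0$ if $z\notin F$, and otherwise $1$ plus the least $i$ with $z\notin F_i$. List these functions as $f_0,f_1,\dots$, padding with constants. Induction on rank shows:

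$(*)$ If $z_k\to z$ and each sequence $(f_i(z_k))_k$ is eventually constant, then for each $F\in\mathcal F$ we have $z_k\in F\iff z\in F$ for all large $k$.

Let $t_s(z)$ be the least $t\le s$ with $o_t(z)=o_s(z)$, and put
$$\psi_{n,s}(z)=(o_s(z),t_s(z),f_0(z),\dots,f_n(z)).$$
For $z\in U$ let $\varphi_n(z)=\lim_s\psi_{n,s}(z)$, ordered lexicographically.

Under the hypothesis of (2), each $(\varphi_n(z_k))_k$ is eventually nonincreasing, hence eventually constant. Let $t$ be the eventual value of the second coordinate. For $s\ge t$ we have $g_s(z_k)=1$ for all large $k$, so $g_s(z)=1$ by $(*)$. Thus $z\in U$.

For (1), guess at stage $s$ that the relation holds if $g_s(z)=1$ and either $g_s(w)=0$ or $\psi_{n,s}(z)\le\psi_{n,s}(w)$ (respectively, $<$). The counter is $\eta$ while $o_s(z)=\eta$. Afterwards it is the natural sum
$$o_s(z)\mathbin{\#}\min\{o_s(z),o_s(w)\},$$
which is below $\eta$ because $\eta=\omega^\beta$. This counter never increases. Suppose it has the same value below $\eta$ at $s$ and $s+1$. Then $o_{s+1}(z)=o_s(z)$, and either $o_{s+1}(w)=o_s(w)$ or $o_s(w)>o_{s+1}(w)\ge o_s(z)$. In the first case nothing has changed. In the second, the tuple for $z$ is strictly below that for $w$ at both stages, so the guess is $g_s(z)$ at both. This proves (1).

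For switching when $\alpha\ge2$, take $S=\emptyset$. The reals split into the closed set of sequences with no entry $0$ and the clopen sets determined by the strings $(s+1)^\frown0$. On each piece $U^S$ agrees with a continuous preimage of $U$. The pieces are $\mathbf\Delta^0_\alpha$, so the approximations can be glued. For $\mathbf\Sigma^0_1$, let $S$ consist of all strings whose infinite extensions lie in $U$. Then $U^S$ is open. $\Box$

The classes $\mathbf\Pi^1_1$ and $\mathbf\Sigma^1_2$ have very good scales, as do $\mathbf\Pi^1_{2n+1}$ and $\mathbf\Sigma^1_{2n+2}$ under projective determinacy [Mos09, 4E, 6C]. Such scales satisfy (1) and (2), and switching follows from the same partition. So these classes are suitable too.

**Example 2.5.** Switching cannot be dropped from the Main Theorem. The class $\Gamma=D_\omega(\mathbf\Sigma^0_1)$ has scales, yet $\Delta^{\mathbb R}_\Gamma$-Det implies $\Gamma^{\mathbb R}$-Det.

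To see this, take a $\Gamma^{\mathbb R}$ game, and let $P$ consist of the minimal positions whose labels show that the counter becomes finite. Player I loses any run avoiding $P$. From $u\in P$ the payoff is a finite difference of open sets, with length bounded by a number read off from $u$. Hence the game in which I names $u\in P$, II chooses a side, and play resumes from $u$ is in $\Delta^{\mathbb R}_\Gamma$. Player I cannot win it, since he cannot win both sides of one game. A winning strategy for II solves all the games from $P$ at once, and so reduces the original game to an open one.

## 3. Canonical strategies

In this section we work in $\mathsf B+\mathsf{WO}(\mathbb R)+\Gamma^{\mathbb R}$-Det, and assume that $\Gamma$ has scales. Fix a well-ordering $\lhd$ of $\mathbb R$ and a payoff $A=\hat\ell^{-1}[U]$. We write $\varphi_n(x)$ for $\varphi_n(\hat\ell(x))$.

Moschovakis's idea is to compare two moves by playing out both at once, and then always to take the best move. His argument uses the set of comparisons won by a given player, and we do not yet know that this set exists. Instead we let a single strategy referee all comparisons. Its verdict on two losing moves may be arbitrary, but this will do no harm.

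**Definition 3.1.** Let $|u|=2n$ and $a\lhd b$. The *comparison game* for $a,b$ at $u$ is played on two boards, which start at $u^\frown a$ and $u^\frown b$. Each round has four steps:

1. The $b$-player makes II's move on the $a$-board.
2. The $a$-player makes II's move on the $b$-board.
3. The $b$-player makes I's move on the $b$-board.
4. The $a$-player makes I's move on the $a$-board.

At the end, a board is *ahead* if its run lies in $A$ and has smaller $\varphi_n$ than the other run. A tie between two runs in $A$ goes to the $a$-board.

Now let $a,b$ be distinct, in either order. A *certificate for $a$ over $b$* at $u$ is a strategy for the $a$-player which ensures that the $b$-board is not ahead.

At most one board is ahead, and that a given board is ahead is a $\Gamma^{\mathbb R}$ condition. A certificate for $a$ over $b$ has three properties.

- **(C1)** In each round, given II's move on the $a$-board, it supplies II's move on the $b$-board. Given also I's move on the $b$-board, it supplies I's move on the $a$-board.
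- **(C2)** If the $b$-run is in $A$, then so is the $a$-run, and its $\varphi_n$ is no larger.
- **(C3)** If $b\lhd a$, this inequality is strict, and II's move on the $b$-board is supplied without any input from the current round.

In particular, composing the certificate with a winning strategy from $u^\frown b$ gives a winning strategy from $u^\frown a$.

**Lemma 3.2.** *If I wins from $u^\frown a_0$, there is no sequence $(a_i,\rho_i)_{i\in\omega}$ in which each $\rho_i$ is a certificate for $a_{i+1}$ over $a_i$ at $u$.*

*Proof.* Suppose there is one, and let $\sigma$ win from $u^\frown a_0$. Since $\lhd$ is well-founded, $a_i\lhd a_{i+1}$ for infinitely many $i$. Call these indices *strict*.

We build runs $x_i$ extending $u^\frown a_i$, one round at a time. For strict $i$, the certificate $\rho_i$ supplies II's move on $x_i$ outright. For other $i$ it supplies that move from II's move on $x_{i+1}$. Working down from the strict indices determines all of II's moves in the round. Then $\sigma$ supplies I's move on $x_0$, and $\rho_0,\rho_1,\dots$ successively supply I's moves on $x_1,x_2,\dots$. The state after each round is coded by a real, so this recursion is available in $\mathsf B$.

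Now $x_0\in A$. By (C2) and (C3), all $x_i$ lie in $A$ and $\varphi_n(x_{i+1})\le\varphi_n(x_i)$, with strict inequality infinitely often. This is impossible. $\Box$

The *referee game* of $\ell$ is played as follows. Challenger moves first, and names a position $u$ of even length and a pair of distinct reals. Defender chooses one of the two reals and takes the part of its player in the comparison game, with Challenger taking the other part. Challenger wins if his board is ahead.

This is a $\Gamma^{\mathbb R}$ game whose labelling is projective in $\ell$ and $\lhd$. Challenger does not win it. A winning strategy would give both players of some comparison game a strategy for getting ahead, and these could be played against each other.

So Defender has a winning strategy $\rho$. Write $a<_ub$ if $\rho$ chooses $a$ from the pair $\{a,b\}$ at $u$. In that case $\rho$ provides a certificate for $a$ over $b$. For distinct $a,b$, exactly one of $a<_ub$ and $b<_ua$ holds. Let $\tau(u)$ be the unique $a$ with $a<_ub$ for all $b\ne a$ if there is one, and the zero real otherwise. The strategy $\tau$ is projective in $\rho$ and $\lhd$.

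**Theorem 3.3.** *If I wins from a position $u$ of even length, then $\tau(u)<_ub$ for all $b\neq\tau(u)$, and $\tau$ is winning from $u$.*

*Proof.* Let $\sigma$ win from $u$. Starting at $\sigma(u)$, pass repeatedly to the $\lhd$-least $<_u$-predecessor. By Lemma 3.2 we reach a real with no predecessor. This real is $\tau(u)$, which proves the first claim.

Let $|u|=2m$, and let $x$ extend $u$ according to $\tau$. We define strategies $\sigma_j$ for $j\ge m$, with $\sigma_j$ winning from $x{\restriction}2j$. Start with $\sigma_m=\sigma$. Given $\sigma_j$, the first claim shows that $\rho$ provides a certificate $\rho_j$ for $x(2j)$ over $\sigma_j(x{\restriction}2j)$, unless these moves are equal. If they are equal, let $\rho_j$ simply copy moves. Let $\sigma_{j+1}$ be the composite of $\rho_j$ and $\sigma_j$.

Each value of $\sigma_j$ is computed by a finite diagram from $\sigma,\rho$ and $x$. So the assertion that $\sigma_j$ is defined and winning is projective, and the induction is legitimate.

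Next we build runs $x_j$ for $j\ge m$, such that $x_j$ extends $x{\restriction}2j$ and follows $\sigma_j$. Put $x_m(2m)=\sigma(u)$. For $i=m,m+1,\dots$ in turn, proceed as follows.

- Starting from $x_{i+1}(2i+1)=x(2i+1)$, use $\rho_i,\dots,\rho_m$ to fill in coordinate $2i+1$ of $x_i,\dots,x_m$.
- Use $\sigma$ to fill in coordinate $2i+2$ of $x_m$. Then use $\rho_m,\dots,\rho_i$ to fill in that coordinate of $x_{m+1},\dots,x_{i+1}$.

Each pair $x_{j+1},x_j$ is played according to $\rho_j$. Hence every $x_j$ is in $A$, and $\varphi_j(x_{j+1})\le\varphi_j(x_j)$. Also $\hat\ell(x_j)\to\hat\ell(x)$. Setting $x_j=x_m$ for $j<m$, Definition 2.3(2) gives $x\in A$. $\Box$

The *sum* of a family $\ell$ is the game in which I plays $a$, II makes a dummy move, and they then play $\ell_a$.

**Corollary 3.4.** *For every family $\ell$, the class $\Game\ell$ is a set, and one functional gives winning strategies for I at all $a\in\Game\ell$. Both are projective in $\ell$, $\lhd$, and any winning strategy for Defender in the referee game of the sum of $\ell$.*

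*Proof.* We have $a\in\Game\ell$ exactly when $\tau$ is winning in the sum from $\langle a,0\rangle$. Runs are coded by reals, so this condition is projective. $\Box$

On winning positions, $\tau$ has a definition which does not mention $\rho$. Write $a\sqsubset_ub$ if the $a$-player can ensure that his board is ahead, and put
$$E(u,a)\iff\forall b\ne a\ (a\sqsubset_ub).$$
The relation $\sqsubset$ has the form $\Game\ell'$ for a family $\ell'$ projective in $\ell$ and $\lhd$.

**Lemma 3.5.** *$E(u,a)$ holds if and only if I wins from $u$ and $a=\tau(u)$.*

*Proof.* By Theorem 3.3, it suffices to show that $a\sqsubset_ub$ holds exactly when $a<_ub$ and I wins from $u^\frown a$.

A strategy witnessing $a\sqsubset_ub$ yields a winning strategy from $u^\frown a$ when we supply arbitrary moves for I on the $b$-board. It also rules out a certificate for $b$ over $a$, so $a<_ub$.

Conversely, suppose that $a<_ub$, that I wins from $u^\frown a$, and that $a\sqsubset_ub$ fails. Determinacy gives a certificate for $b$ over $a$. Alternating it with the certificate for $a$ over $b$ contradicts Lemma 3.2. $\Box$

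## 4. Separating $\Delta_\Gamma$ and $\Gamma$ determinacy

We keep the hypotheses of Section 3, and now assume that $\Gamma$ is suitable. Our model consists of the functionals whose values player I can verify by winning a $\Gamma^{\mathbb R}$ game. Lemma 3.5 will put I's winning strategies into the model, while Corollary 3.4 will keep one of Defender's out.

Fix a set $Z$ which codes $\lhd$ and any other given set. Using the satisfaction predicate for $Z$, enumerate the families projective in $Z$ as $\ell^e$, for $e\in\mathbb R$. Here $e$ codes a formula and a real parameter, and $\ell^e$ is constant if these do not define a family. By Corollary 3.4,
$$W=\{(e,a):a\in\Game\ell^e\}$$
is a set. Let $\mathcal G$ be the collection of its sections $W_e$. Let $M$ be the coded model consisting of the functionals whose graphs are in $\mathcal G$. Membership in $\mathcal G$ is projective in $W$, which justifies the inductions on formulas below.

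**Theorem 4.1** ($\mathsf B+\mathsf{WO}(\mathbb R)+\Gamma^{\mathbb R}$-Det)**.** *If $\Gamma$ is suitable, then $Z\in M$ and*
$$M\models\mathsf B+\mathsf{WO}(\mathbb R)+\Delta^{\mathbb R}_\Gamma\text{-Det}+\Sigma^2_1\text{-AC}+\neg\,\Gamma^{\mathbb R}\text{-Det}+\neg\,\Sigma^2_1\text{-Sep}.$$

We begin with the closure properties of $\mathcal G$.

**Lemma 4.2.** *$\mathcal G$ contains all sets projective in $Z$. It is closed under preimages by functions projective in $Z$, real and number quantifiers, conjunction, and disjunction. Consequently $M\models\mathsf B+\mathsf{WO}(\mathbb R)$.*

*Proof.* For the first claim, let the labels spell out a fixed real in $U$ or a fixed real outside $U$, as appropriate. Preimages only reindex a family. For an existential quantifier, let I choose its value before the game begins. For a universal quantifier let II choose, and use the uniform strategies of Corollary 3.4. Conjunction and disjunction are quantifiers over a two-element index set.

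If $F\in M$, then $F(x)\ne k$ is equivalent to $\exists k'\ne k\ (F(x)=k')$, so it is in $\mathcal G$. Unnest terms and induct on formulas: every relation projective in members of $M$ lies in $\mathcal G$, as does its complement. So $M$ is closed under projective definitions. It contains $Z$, and the remaining axioms are inherited. $\Box$

Thus a set is in $M$ exactly when it and its complement are in $\mathcal G$. Projective statements are absolute for $M$, including the statement that a given strategy is winning.

**Lemma 4.3 (Substitution).** *If $\ell\in M$ is a family, then $\Game\ell\in\mathcal G$.*

*Proof.* Write $\{(a,\sigma,k):\ell_a(\sigma)=k\}=\Game m$, with $m$ projective in $Z$. Let $S$ witness closure under switching.

The *verification game* at $a$ proceeds in stages of four moves, one of them a dummy. At stage $j$, a position $\sigma$ of length $j$ in the original game has been built. Player I announces a number $k_j$, and II accepts or challenges it. If II accepts, the appropriate player extends $\sigma$ by one move. If II challenges, they abandon the original game and play $m$ at $(a,\sigma,k_j)$.

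If there is no challenge, I wins when $\langle k_0,k_1,\dots\rangle\in U$. After a challenge at stage $j$, he wins when he wins the resulting run of $m$ or $\langle k_0,\dots,k_{j-1}\rangle\in S$. This payoff is a preimage of $U^S$ of the kind in Lemma 2.2, with $h(j)=4j+2$. So the verification games form a family projective in $Z$.

If I wins $\ell_a$, he wins the verification game. He announces the true labels and follows his strategy, and he meets any challenge using Corollary 3.4.

Conversely, suppose I has a winning strategy in the verification game. Follow it in the original game, accepting every announcement, and let $x$ be a resulting run. If all announcements are true, then $\hat\ell_a(x)\in U$. Otherwise let $k_j$ be the first false one. Player II could have challenged it, and I does not win the corresponding game of $m$. Therefore $\langle k_0,\dots,k_{j-1}\rangle\in S$. This is an initial segment of $\hat\ell_a(x)$, so again $\hat\ell_a(x)\in U$. $\Box$

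It follows that for every labelling in $M$, the relations $\sqsubset$ and $E$ belong to $\mathcal G$.

**Lemma 4.4.** *If I wins a $\Gamma^{\mathbb R}$ game whose labelling is in $M$, then he has a winning strategy in $M$. Hence $M\models\Delta^{\mathbb R}_\Gamma$-Det.*

*Proof.* Let $T$ be the set of positions $v$ such that $E(v{\restriction}2k,v(2k))$ holds whenever $2k<|v|$. Then $T\in\mathcal G$. By Theorem 3.3 and Lemma 3.5, $T$ is exactly the tree of positions which follow $\tau$. Considering the first departure from $\tau$, we get
$$v\notin T\iff\exists k\,\exists a\ \big(2k<|v|\ \wedge\ a\ne v(2k)\ \wedge\ E(v{\restriction}2k,a)\big).$$
So $T\in M$, and $T$ defines a winning strategy.

A $\Delta^{\mathbb R}_\Gamma$ game of $M$ is determined in the ambient universe. Whichever player wins has a $\Gamma^{\mathbb R}$ payoff with a labelling in $M$, and a dummy move lets us regard him as player I. The first part now applies. $\Box$

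In particular $M$ satisfies clopen determinacy, so it contains the unique satisfaction predicate for $Z$. The family $(e,a)\mapsto\ell^e_a$ is therefore in $M$, and Lemma 4.3 gives $W\in\mathcal G$. On the other hand $W\notin M$, since $\{e:(e,e)\notin W\}$ is not a section of $W$.

**Lemma 4.5.** *$M\models\neg\,\Gamma^{\mathbb R}$-Det.*

*Proof.* Write $W=\Game\ell$ with $\ell$ projective in $Z$. The referee game of the sum of $\ell$ belongs to $M$. Challenger has no winning strategy in it. A winning strategy for Defender in $M$ would put $W$ in $M$, by Corollary 3.4. $\Box$

**Lemma 4.6.** *$M\models\Sigma^2_1\text{-AC}+\neg\,\Sigma^2_1\text{-Sep}$.*

*Proof.* First, every relation $P(a,b)$ in $\mathcal G$ has a uniformization in $\mathcal G$. Consider the game in which I plays $a$ and then $b$, with II making dummy moves, after which they play the game for $P(a,b)$. For this game, $E(\langle a,0\rangle,b)$ uniformizes $P$, by Lemma 3.5.

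Uniformize the relation $(x,k)\in W_e$ in the variable $k$. This gives partial functionals $F^e$ such that "$F^e(x)=k$" is a $\mathcal G$ relation of $e,x,k$. The total $F^e$ are exactly the functionals in $M$, and totality is a $\mathcal G$ property of $e$. For total $F^e$, the relation $F^e(x)\ne k$ is equivalent to $\exists k'\ne k\,(F^e(x)=k')$. Hence, for each projective $\varphi$ with parameters in $M$, induction on $\varphi$ shows that
$$\{(a,e):F^e\text{ is total and }\varphi(a,F^e)\}\in\mathcal G.$$
If $M\models\forall a\exists F\,\varphi(a,F)$, uniformize this relation by a function $a\mapsto e(a)$ with graph in $\mathcal G$. Then $F(\langle a,x\rangle)=F^{e(a)}(x)$ is total and has graph in $\mathcal G$. This proves $\Sigma^2_1$-AC.

By Lemma 4.4, every set in $\mathcal G$ is $\Sigma^2_1$-definable over $M$. This applies to the disjoint sets $P_i=\{e:F^e(e)=i\}$ for $i=0,1$. A separator in $M$ would give a total, two-valued $F^e$ equal to $1$ on $P_0$ and to $0$ on $P_1$. Evaluating it at $e$ gives a contradiction. $\Box$

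This completes the proof of Theorem 4.1. Applying it in $\mathsf{ZFC}$ to the full third-order structure, with Lemma 2.4 and Borel determinacy, gives the following.

**Corollary 4.7.** *The following hold over $\mathsf B+\mathsf{WO}(\mathbb R)+\Sigma^2_1$-AC, witnessed by models containing all reals.*

1. *For every countable $\alpha\geq1$, $\Delta^{\mathbb R}_\alpha$-Det does not imply $\Sigma^{\mathbb R}_\alpha$-Det.*
2. *For $\alpha\ge2$ and $\beta<\gamma<\omega_1$, $D_{\omega^\beta}(\mathbf\Sigma^0_\alpha)^{\mathbb R}$-Det does not imply $D_{\omega^\gamma}(\mathbf\Sigma^0_\alpha)^{\mathbb R}$-Det.*
3. *For no countable $\alpha$ does $\Sigma^{\mathbb R}_\alpha$-Det imply $\Sigma^2_1$-Sep.*

For (2), note that the smaller class and its dual both lie in the larger class. For (3), take $\Gamma=\mathbf\Sigma^0_{\alpha+1}$.

The undetermined game can be made as simple as its Borel level allows.

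**Theorem 4.8.** *Let $1\le n<\omega$. There is a lightface $\Sigma^0_n$ subset of $\mathbb R^\omega$, in the usual product of Baire spaces, whose determinacy is not provable in $\mathsf B+\mathsf{WO}(\mathbb R)+\Delta^{\mathbb R}_n\text{-Det}+\Sigma^2_1$-AC.*

*Proof.* Unprovability is arithmetical, so we may assume $V=L$. Take $U$ lightface $\Sigma^0_n$, and let $Z=\lhd$ be the canonical $\Sigma^1_2$ well-ordering.

Write $W=\Game\ell$ with $\ell$ projective. Making its real parameter part of the index gives a lightface projective family $\ell'$ with $\Game\ell'\notin M$. The only other parameters in the referee game of its sum are the scale and the codes from Lemma 2.2. These are required to satisfy projective conditions, so we can choose the $\lhd$-least ones. This referee game therefore has a lightface projective labelling $r$. As in Lemma 4.5, Defender wins it but has no winning strategy in $M$.

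Express the graph of $r$ by finitely many real quantifiers followed by a recursive predicate. Form the verification game for $r$, settling a challenge by having the players instantiate these quantifiers. If $n\ge2$, use $S=\emptyset$. If $n=1$, use a recursive $S$ which is closed under extension and generates $U$. In either case the payoff is lightface $\Sigma^0_n$.

By the proof of Lemma 4.3, I does not win this game. Suppose II had a winning strategy in $M$. When fed true announcements it never challenges, since I could win such a challenge. It would therefore define a winning strategy for Defender in $M$, a contradiction. $\Box$

For $n=1$ this is an open game with a recursive tree. So open determinacy restricted to open trees does not follow from $\mathsf{ATR}_0$, contrary to a remark in §5.3 of the 2013 arXiv version of [Sch15].

## 5. Consistency strength

It remains to remove the well-ordering from our hypotheses. We add one by forcing, as Felgner [Fel71] added global choice. The simulation of a strategy along the generic filter is borrowed from Hamkins and Woodin [HW18].

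**Lemma 5.1.** *Let $\Gamma$ be any pointclass. Every countable model $N$ of $\mathsf B+\Gamma^{\mathbb R}$-Det has an extension, with the same numbers and reals, satisfying $\mathsf B+\mathsf{WO}(\mathbb R)+\Gamma^{\mathbb R}$-Det.*

*Proof.* Conditions are reals of $N$ which code countable well-ordered lists of distinct reals, ordered by end-extension. In $N$ this forcing is countably closed. Since $N\models\mathsf{SF}(\mathbb R)$, any $\omega$-sequence of dense open sets in $N$ has dense intersection. Let $G$ meet every dense class definable over $N$.

A *name* is a partial map $\dot F(p,x)$ in $N$ whose values persist when $p$ is strengthened, and which for each $x$ is defined on a dense set of conditions $p$. The functionals of $N[G]$ are the evaluations of names by $G$. Countably many values can be decided at once, so the operations of $\mathsf{RCA}^3_0$ produce no new reals.

The usual induction on formulas gives a forcing relation for each projective formula, projective in the names, and proves the truth lemma for it. This relation supplies names for projective comprehension at type 2. Deciding countably many instances at once gives comprehension at type 1, and hence induction. So $N[G]\models\mathsf B$. The filter $G$ belongs to $N[G]$. Its union is a well-ordering $\lhd$ of the reals, because every countable set of reals is listed by one condition in $G$.

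Let $\dot\ell$ name a labelling, and let $p$ decide $\dot\ell(\emptyset)$. In $N$, consider the game whose moves are pairs $(x_j,p_j)$, where $p\ge p_0\ge p_1\ge\cdots$ and $p_j$ decides $\dot\ell(\langle x_0,\dots,x_j\rangle)$. An illegal condition is replaced by a legal one, using $\mathsf{SF}(\mathbb R)$. Player I wins if the sequence of decided labels is in $U$. This is a $\Gamma^{\mathbb R}$ game, so one player has a winning strategy $\rho$. Let $q$ be its first condition if that player is I, and let $q=p$ otherwise. The conditions $q$ arising in this way form a definable dense class, so we may suppose that $q\in G$.

In $N[G]$, the owner of $\rho$ plays the original game while maintaining an auxiliary position with all its conditions in $G$. Suppose the opponent plays $x_j$. As $p_j$ ranges over the legal conditions, the conditions with which $\rho$ replies are dense below the last one played. So some reply lies in $G$. Our player takes the $\lhd$-least $p_j$ producing such a reply, and copies the real move of $\rho$.

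For any resulting run, the auxiliary run is coded by a real of $N[G]$, hence of $N$. It follows $\rho$, and its decided labels are the true ones. So this strategy wins. $\Box$

Let $\mathsf B_\Gamma$ be $\mathsf B$ together with the statement that $\Gamma$ is suitable. By Lemma 2.4, for $\mathbf\Sigma^0_n$ and for $D_\omega(\mathbf\Sigma^0_n)$ with $n\geq2$, this addition is redundant in the presence of determinacy.

**Theorem 5.2.** *$\mathsf B_\Gamma+\Gamma^{\mathbb R}$-Det proves the consistency of*
$$\mathsf B_\Gamma+\mathsf{WO}(\mathbb R)+\Delta^{\mathbb R}_\Gamma\text{-Det}+\Sigma^2_1\text{-AC}+\neg\,\Gamma^{\mathbb R}\text{-Det}+\neg\,\Sigma^2_1\text{-Sep}.$$

*Proof.* Given a countable model of the first theory, pass to the extension of Lemma 5.1. Suitability is a second-order statement, so it holds there and in every coded model. By Theorem 4.1 the consistency statement holds in the extension. It is arithmetical, so it holds in the original model. Now apply the completeness theorem. $\Box$

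Theorems 4.1 and 5.2 together are the Main Theorem. We finish by filling in the remaining arrows of the diagram.

**Corollary 5.3.** *For $1\le n<\omega$, over $\mathsf B$:*

1. *$\Sigma^{\mathbb R}_n$-Det proves the consistency of $\mathsf B+\Delta^{\mathbb R}_n$-Det.*
2. *$\Delta^{\mathbb R}_{n+1}$-Det proves the consistency of $\mathsf B+\Sigma^{\mathbb R}_n$-Det.*

*The same holds at an infinite level $\alpha$, with $\alpha$ given by a named well-ordering of $\omega$.*

*Proof.* Part (1) is Theorem 5.2. For (2) at a level $\alpha\ge2$, apply that theorem to $\Gamma=D_\omega(\mathbf\Sigma^0_\alpha)$. This class lies in $\mathbf\Delta^0_{\alpha+1}$ and contains both $\mathbf\Sigma^0_\alpha$ and $\mathbf\Pi^0_\alpha$.

For (2) at level $1$, Lemma 5.1 lets us work in $\mathsf B+\mathsf{WO}(\mathbb R)+D_\omega(\mathbf\Sigma^0_1)^{\mathbb R}$-Det. We adapt the truth-telling games of [GH16]. Extend the second-order language by a symbol for $\lhd$ and a quantifier $Q\sigma\,\psi(\sigma)$. Its intended meaning is that I can force a position $\sigma$ of even length satisfying $\psi$.

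Evaluate formulas by the usual game between Verifier and Falsifier, with negation exchanging the roles. At $Q\sigma\,\psi$ they alternate reals, Verifier first. Before any of her moves Verifier may stop and pass to $\psi$ at the current position. She loses if she never stops.

Until an atomic formula is reached, guess that the current Verifier loses. At an atomic formula, guess correctly. With the length of the current subformula as counter, this approximates the payoff. So the game in which I names a formula and an assignment, and II then chooses a role, is in $D_\omega(\mathbf\Sigma^0_1)^{\mathbb R}$. Player I cannot defeat both roles, so II wins.

Her strategy gives the set of evaluation games won by Verifier, together with uniform winning strategies for both roles. This set therefore obeys the intended recursive clauses for truth. The definable functionals form a coded model $M'$ of $\mathsf B+\mathsf{WO}(\mathbb R)$, which contains $\Game\ell$ for every family $\ell\in M'$ of open games.

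Take an open game in $M'$. If I wins it, then the tree $T$ in the proof of Lemma 4.4 is projective in $\sqsubset$, so he has a winning strategy in $M'$. Otherwise II wins by always making the $\lhd$-least move to a position from which I does not win. Such a move exists by the uniformity in Corollary 3.4, and this strategy is in $M'$. Hence $M'\models\Sigma^{\mathbb R}_1$-Det. $\Box$

## 6. Conclusion

The separation of clopen and open determinacy for reals thus reflects a general feature of classes with scales. We close with three questions which our argument leaves open.

**6.1.** Can the scale hypothesis be removed for Borel classes? Our proof does not separate consecutive finite levels $D_k(\mathbf\Sigma^0_\alpha)$ and $D_{k+1}(\mathbf\Sigma^0_\alpha)$ for $\alpha\geq2$, because comparing two runs increases the number of changes of guess. One may ask whether $\Delta^{\mathbb R}_\Gamma$-Det is weaker than $\Gamma^{\mathbb R}$-Det for every Borel pointclass closed under switching.

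**6.2.** What set existence principle is equivalent to $\Gamma^{\mathbb R}$-Det? Corollary 3.4 extracts comprehension for the game quantifier from it. A converse would require strategies for the dual player, which Lemma 3.5 does not provide.

**6.3.** Our models all contain a well-ordering of the reals, and Lemma 5.1 shows that adding one has no new second-order consequences. This does not settle Schweber's question of whether clopen determinacy implies $\mathsf{WO}(\mathbb R)$. Can the separating models be built in $\mathsf{ZFC}$ with no such well-ordering?
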